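# Shi regions and core partitions by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis constructed bijections from the regions, and from the bounded regions, of the $m$-Shi arrangement of type $A_{n-1}$ to two explicit sets of $n$-core partitions. We give one short proof of both theorems, using only textbook facts about alcoves and abaci. It consists of an induction on words and a sorting argument, and it gives a formula for the inverse map. The Fishel–Vazirani bijections, which are inputs to the original proof, become corollaries.

## 1. The theorem

Fix $n\ge2$, $m\ge1$ and $\varepsilon\in\{1,-1\}$. Put
$$t=mn+\varepsilon,\qquad I=\{0,1,\dots,n-1\}.$$
The sets $qn+I$, for $q\in\mathbb Z$, are called *rows*.

**Cores.** An *$n$-set* is a set $S$ of $n$ integers, one in each class modulo $n$, with sum $\binom n2$. The condition on the sum is equivalent to $\sum_{s\in S}\lfloor s/n\rfloor=0$. We write $S_i$ for the element congruent to $i$ modulo $n$. The abacus identifies $n$-cores $\lambda$ with $n$-sets $S$ by
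$$\{\lambda_r-r: r\ge1\}=\{s-qn:s\in S,\ q\ge1\};$$
see [JK, §2.7] and [F2, §3.3].

Let $C=C_n^{(t)}$ be the set of $n$-sets whose diameter $\max S-\min S$ is less than $nt$. Two $n$-sets are *equivalent* if they represent the same classes modulo $nt$.

**Affine permutations.** Let $W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ such that $w(j+n)=w(j)+n$ for all $j$ and $w(I)$ is an $n$-set. The *window* of $w$ is $(w(0),\dots,w(n-1))$, and $\ell(w)$ is its Coxeter length. Let $G\cong\mathfrak S_n$ be the subgroup preserving every row. Two facts are immediate from periodicity. In both, $K$ is any $n$-set.

* **(W1)** Each $w\in W$ maps $K$ onto an $n$-set. Each bijection from $K$ to an $n$-set extends uniquely to an element of $W$.
* **(W2)** $Gw=Gw'$ if and only if $w(j)$ and $w'(j)$ lie in the same row for every $j\in K$.

**Regions.** The *$m$-Shi arrangement* in $V=\{x\in\mathbb R^I:\sum x_i=0\}$ consists of the hyperplanes $x_i-x_j=k$ with $i<j$ and $k\in\mathbb Z$, $-m<k\le m$. Allowing all $k\in\mathbb Z$ cuts its regions into the alcoves $wA_0$, $w\in W$ (see §2).

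An alcove is *$m$-minimal* if it has the least length in its region. It is *$m$-maximal* if its region is bounded and it has the greatest length there. We say *extremal* for $m$-minimal when $\varepsilon=1$, and for $m$-maximal when $\varepsilon=-1$.

**Davis's map.** The level $t$ action of $h\in W$ on $\mathbb Z$ is
$$h\cdot_t j=j+\varepsilon t\,(h(j)-j)$$
(compare [F2, Lemma 3.4]). Since $\varepsilon t\equiv1\pmod n$,
$$h\cdot_t j\equiv h(j)\pmod n,\qquad h\cdot_t j\equiv j\pmod t. \tag{1}$$
The quantity $h(j)-j$ depends only on $j$ modulo $n$ and sums to zero over the $n$ classes. So (1) shows that this is a group action and that it takes $n$-sets to $n$-sets. The generator $s_i$ adds $\varepsilon t$ on the class $i-1$, subtracts $\varepsilon t$ on the class $i$, and fixes the other classes. This is Davis's definition.

Given $w\in W$, write $w=gy$, where $g\in G$ and $y$ is the shortest element of $Gw$. Equivalently, the window $X=(X_0,\dots,X_{n-1})$ of $y^{-1}$ is increasing. Define $\sigma_w\in G$ by $\sigma_w(i)\equiv X_i\pmod n$ for $i\in I$. Note that **$\sigma_w$ depends only on the coset $Gw$.** Set
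$$\Phi(w)=\text{the element of $C$ equivalent to }(\sigma_w\,g\,\sigma_w^{-1})\cdot_t\{X_0,\dots,X_{n-1}\}.$$
Lemma 2 shows that this element exists and is unique.

> **Theorem** (Davis [D, Theorems 11 and 12]). The map $wA_0\mapsto\Phi(w)$ is a bijection from the $m$-minimal alcoves to $C_n^{(mn+1)}$ when $\varepsilon=1$, and from the $m$-maximal alcoves to $C_n^{(mn-1)}$ when $\varepsilon=-1$.

We also prove that each region has exactly one $m$-minimal alcove, and each bounded region exactly one $m$-maximal alcove. So these are bijections on regions.

### Previous work

The only proof of this theorem that I know is Davis's. It starts from the bijections of Fishel and Vazirani for dominant regions [FV1, FV2], the uniqueness of extremal alcoves, and Fayers's results on the level $t$ action [F1, F2]. It then computes stabilizers of cores, relates them to labelled walls of alcoves, and develops minimal coset representatives for certain non-parabolic reflection subgroups. The two sides are matched orbit by orbit. The development runs through seventeen auxiliary statements.

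The closest related results concern *$t$-stable* permutations, those $w\in W$ with $w(j)<w(j+t)$ for all $j$. Gorsky, Mazin and Vazirani [GMV] put them in bijection with rational parking functions by their Anderson map. Thiel [T] proved in all types that they are in bijection with a finite torus, and that for the appropriate $t$ they index the $m$-minimal alcoves. His route passes through the Sommers region and its isometry with a dilated alcove [So].

Minimal and maximal alcoves go back to Shi [Sh], Athanasiadis [A] and Athanasiadis–Tzanaki [AT]. For minimal elements in general Coxeter groups see [DFHM, PY].

### What is new

The contribution is the proof, together with the explicit inverse (4). By the Chinese remainder theorem, $\Phi(w)$ merely records the window of $w^{-1}$ modulo $t$, permuted by $\sigma_w$. Sorting once recovers $\sigma_w$, and sorting again recovers $w$.

The proof uses no stabilizers, reflection subgroups, simultaneous cores, dilated simplices or counting. It does not treat the dominant case first, and it handles both signs at once. Apart from the standard descriptions of cores and alcoves, none of the results above is assumed.

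The three lemmas are essentially known as statements, and we prove each directly.

* For Lemma 1 see [FV1, FV2, GMV, T]. Its local-to-global form is similar in spirit to Bernardi's treatment of locally maximal sketches [B].
* Lemma 2(b) is [F2, Proposition 3.13].
* Lemma 3 is a form of the bijectivity and equivariance of the Anderson map. The arithmetic progression in its proof appears in [GMV, Lemma 2.16].

## 2. Extremal means stable

We use the standard description of alcoves ([H, Chapter 4], [GMV, §2.2]). Extend the coordinates of $x\in V$ to all integer indices by $x_{a+n}=x_a-1$. Then $W$ acts on $V$ by $(wx)_{w(a)}=x_a$, which is the action used in [D]. The alcoves are cut out by the hyperplanes
$$H_{ab}=\{x:x_a=x_b\},\qquad a\not\equiv b\pmod n.$$
The group $W$ permutes the alcoves simply transitively, and
$$wA_0=\{x:\ \cdots>x_{w(-1)}>x_{w(0)}>x_{w(1)}>\cdots\}.$$
The walls of $wA_0$ are the hyperplanes $H_{w(j),w(j+1)}$. The set $\operatorname{Sep}(w)$ of hyperplanes separating $wA_0$ from $A_0$ has $\ell(w)$ elements and determines $w$.

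For $0\le i<j<n$, the hyperplane $x_i-x_j=k$ is $H_{i+kn,\,j}$. The condition $-m<k\le m$ is equivalent to $|i+kn-j|<mn$. Hence
$$H_{ab}\text{ is an $m$-Shi hyperplane}\iff |a-b|<mn. \tag{2}$$

**Lemma 1.** *The alcove $wA_0$ is extremal if and only if $w$ is $t$-stable. No region contains two extremal alcoves.*

*Proof.* Let the *word* of $w$ be the sequence
$$\dots,\ w(-\varepsilon),\ w(0),\ w(\varepsilon),\ w(2\varepsilon),\ \dots$$
Call a pair of integers $a<b$ *reversed* in $w$ if $b$ comes before $a$ in this word. For $a\not\equiv b\pmod n$, this means $H_{ab}\in\operatorname{Sep}(w)$ when $\varepsilon=1$, and $H_{ab}\notin\operatorname{Sep}(w)$ when $\varepsilon=-1$. For $a\equiv b\pmod n$, it does not depend on $w$.

Since $w(j+t)=w(j+\varepsilon)+mn$, the permutation $w$ is $t$-stable exactly when its word never drops by $mn$ or more in one step.

Suppose the word has such a drop, from $b$ to $a$. Then $H_{ab}$ is a wall of $wA_0$, and by (2) it is not a Shi hyperplane. Crossing it keeps us in the same region and changes the length by $-\varepsilon$. So $wA_0$ is not extremal.

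Now suppose there is no such drop, and let $vA_0$ lie in the same region as $wA_0$. We show by induction on $b-a$ that *every pair $a<b$ reversed in $w$ is reversed in $v$.*

If $b-a<mn$, this follows from (2). Otherwise, in the word of $w$, let $d$ be the first letter after $b$ that is smaller than $b$. The letter just before $d$ is at least $b$, so $d>b-mn\ge a$. Thus $a<d<b$, and the letters occur in the order $b,d,a$. By induction, applied to $d<b$ and to $a<d$, they occur in that order in the word of $v$. This proves the claim.

For $\varepsilon=1$ the claim gives $\operatorname{Sep}(w)\subseteq\operatorname{Sep}(v)$, so $wA_0$ is the unique shortest alcove of its region. For $\varepsilon=-1$ it gives $\operatorname{Sep}(v)\subseteq\operatorname{Sep}(w)$. Then the region has finitely many alcoves, so it is bounded, and $wA_0$ is its unique longest alcove. ∎

## 3. Sorting

**Lemma 2.** *Let $B$ be an $n$-set.*

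*(a) The set $B+nt\mathbb Z$ has a unique increasing enumeration $(z_k)_{k\in\mathbb Z}$ with $z_0+\dots+z_{n-1}=\binom n2$.*

*(b) The set $\{z_0,\dots,z_{n-1}\}$ is the unique element of $C$ equivalent to $B$.*

*(c) Replacing $B$ by $h(B)$, where $h\in G$, does not change the row of any $z_k$.*

*Proof.* Any increasing enumeration satisfies $z_{k+n}=z_k+nt$. So the sets of representatives for $B$ modulo $nt$ that have diameter less than $nt$ are exactly the blocks $\{z_k,\dots,z_{k+n-1}\}$. The sum of a block is congruent to $\binom n2$ modulo $nt$, and it increases by $nt$ when $k$ increases by $1$. Hence exactly one block has sum $\binom n2$. This proves (a) and (b).

The set $h(B)+nt\mathbb Z=h(B+nt\mathbb Z)$ has as many elements in each row as $B+nt\mathbb Z$ does. It therefore has an increasing enumeration $(z'_k)$ with $\lfloor z'_k/n\rfloor=\lfloor z_k/n\rfloor$ for all $k$. Then $\sum_{k\in I}\lfloor z'_k/n\rfloor=0$, so this is the enumeration specified in (a). ∎

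For $u,w\in W$, write $w\sim u$ if the windows of $w^{-1}$ and $u^{-1}$ are congruent modulo $t$, entry by entry. By periodicity, this says that $w(L)=u(L)$ for every residue class $L$ modulo $t$.

**Lemma 3.** *For each $u\in W$ there is a unique $t$-stable $u^*\in W$ with $u^*\sim u$. Moreover, $G(hu)^*=Gu^*$ for all $h\in G$.*

*Proof.* Put $c=-(n-1)(t-1)/2$. Since $n$ and $t$ are coprime, $c$ is an integer and
$$K=\{c,\ c+t,\ \dots,\ c+(n-1)t\}$$
is an $n$-set. Let $L=c+t\mathbb Z=K+nt\mathbb Z$. Every class modulo $t$ is a translate of $L$ by a multiple of $n$. So $w\sim u$ if and only if $w(L)=u(L)$, and $w$ is $t$-stable if and only if it is increasing on $L$.

Let $(z_k)$ be the enumeration of $u(L)=u(K)+nt\mathbb Z$ given by Lemma 2(a). Since $w(K)$ always has sum $\binom n2$, the two conditions together are equivalent to
$$w(c+kt)=z_k\qquad\text{for all }k\in\mathbb Z.$$
By (W1), exactly one $w\in W$ satisfies these equations for $k\in I$. It satisfies all of them, because both sides increase by $nt$ when $k$ increases by $n$.

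The last assertion follows from Lemma 2(c), applied to $B=u(K)$, and (W2). ∎

## 4. Proof of the theorem

Fix $S\in C$, and let $u\in W$ be the element whose inverse has window $(S_0,\dots,S_{n-1})$. By Lemma 1, we must show that exactly one $t$-stable $w$ satisfies $\Phi(w)=S$.

Take any $w=gy\in W$, with $X$ as in the definition of $\Phi$. By (1), the integer $(\sigma_wg\sigma_w^{-1})\cdot_tX_i$ is congruent to $\sigma_w(g(i))$ modulo $n$, and to $X_i=w^{-1}(g(i))$ modulo $t$. Putting $j=g(i)$, the Chinese remainder theorem gives
$$\Phi(w)=S\iff w^{-1}(j)\equiv S_{\sigma_w(j)}\pmod t\quad\text{for all }j\in I. \tag{3}$$
The right side says that $w\sim\sigma_w^{-1}u$. So the $t$-stable preimages of $S$ are exactly the solutions of
$$w=(\sigma_w^{-1}u)^*.$$
By Lemma 3, every element $(hu)^*$ with $h\in G$ lies in the coset $Gu^*$, and on this coset $\sigma_w$ has the constant value $\sigma_{u^*}$. Hence the equation has exactly one solution, namely
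$$\boxed{\,w=\bigl(\sigma_{u^*}^{-1}\,u\bigr)^*.\,} \tag{4}$$
This proves the theorem. ∎

**Example.** Let $n=3$, $m=1$ and $t=4$, so that $K=\{-3,1,5\}$. The core $(5,3,1,1)$ has $(S_0,S_1,S_2)=(0,7,-4)$, and $u(K)=\{-3,-5,11\}$.

The block with sum $3$ in $u(K)+12\mathbb Z$ is $(-3,-1,7)$. These are the values of $u^*$ on $K$. So $(u^*)^{-1}$ has window $(0,-1,4)$, and $\sigma=\sigma_{u^*}$ has window $(2,0,1)$.

Next, $\sigma^{-1}u(K)=\{-2,-4,9\}$, and the block with sum $3$ is $(-3,-2,8)$. So $w^{-1}$ has window $(0,4,-1)$, that is, $w=s_2s_1s_0s_1$. This agrees with the forward computation in [D, §6].

## 5. Consequences

Nothing in this section is needed for the theorem. It recovers the enumeration, the dominant case and the orbit structure.

**Enumeration.** Writing $S_i=i+nq_i$ identifies the equivalence classes of $n$-sets with the vectors in $(\mathbb Z/t\mathbb Z)^n$ of sum zero. So $|C|=t^{n-1}$. The arrangement therefore has $(mn+1)^{n-1}$ regions, of which $(mn-1)^{n-1}$ are bounded.

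**Corollary 4.** *Let $yA_0$ be dominant, that is, let the window $X$ of $y^{-1}$ be increasing. Let $\lambda$ be the $n$-core with $n$-set $\{X_0,\dots,X_{n-1}\}$.*

*(a) For $g\in G$, the alcove $gyA_0$ is extremal if and only if $\lambda$ is a $t$-core and $g(i)<g(j)$ whenever $X_j=X_i+t$.*

*(b) The alcove $yA_0$ is extremal if and only if $\lambda$ is a $t$-core. In that case $\Phi(y)=\lambda$.*

*(c) If $yA_0$ is extremal, then $\Phi$ maps the extremal alcoves of the form $gyA_0$ onto the orbit of $\lambda$ under the level $t$ action of $G$ on $C$, where $C$ is identified with the set of equivalence classes.*

Part (b) gives the Fishel–Vazirani bijections. Part (a) gives [D, Theorems 18 and 19]. Indeed, $X_j=X_i+t$ says that $j$ immediately follows $i+mn$ in the word of $y$. This means that $x_i-x_j=m$ is a floor of $yA_0$ if $\varepsilon=1$, and a ceiling if $\varepsilon=-1$.

*Proof.* (a) Put $w=gy$. Stability amounts to two conditions: $\lfloor w(a)/n\rfloor\le\lfloor w(a+t)/n\rfloor$ for all $a$, and $w(a)<w(a+t)$ whenever these two values lie in the same row.

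By periodicity, the first condition says that $w(a+t)<0$ implies $w(a)<0$. In other words, the set
$$w^{-1}(\mathbb Z_{<0})=\{X_i-qn:i\in I,\ q\ge1\}=\{\lambda_r-r:r\ge1\}$$
is closed under subtracting $t$. This is the abacus criterion for $\lambda$ to be a $t$-core [JK, §2.7].

The second condition need only be checked in the row $I$. Since $w(X_i)=g(i)$, it is the stated condition on $g$.

(b) The first assertion is (a) with $g$ the identity. For the second, we need $\{X_0,\dots,X_{n-1}\}\in C$. Suppose $X_j-X_i\ge nt$. Write $X_j-X_i=pn+qt$ with $0\le q<n$, so that $p\ge1$. Stability gives $j=y(X_j)\ge y(X_i)+pn\ge n$, which is impossible.

(c) By the definition of $\Phi$, the image lies in this orbit. Conversely, let $S,S'\in C$ with $S'$ equivalent to $h\cdot_tS$ for some $h\in G$. Let $u,u'$ be the elements attached to $S,S'$ in §4. By (1), $S'_{h(i)}\equiv S_i\pmod t$ for all $i\in I$, so $u'\sim hu$. Lemma 3 gives $G(u')^*=Gu^*$. By (4), the $t$-stable preimages of $S$ and $S'$ lie in the same coset. ∎

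## References

[A] C. A. Athanasiadis, *On a refinement of the generalized Catalan numbers for Weyl groups*, Trans. Amer. Math. Soc. 357 (2005).

[AT] C. A. Athanasiadis and E. Tzanaki, *On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements*, J. Algebraic Combin. 23 (2006).

[B] O. Bernardi, *Deformations of the braid arrangement and trees*, Adv. Math. 335 (2018); arXiv:1604.06554.

[D] M. Davis, *A bijection between all Shi regions and core partitions*, arXiv:2409.15659.

[DFHM] M. Dyer, S. Fishel, C. Hohlweg and A. Mark, *Shi arrangements and low elements in Coxeter groups*, arXiv:2303.16569.

[F1] M. Fayers, *The $t$-core of an $s$-core*, J. Combin. Theory Ser. A 118 (2011); arXiv:1007.1071.

[F2] M. Fayers, *$(s,t)$-cores: a weighted version of Armstrong's conjecture*, Electron. J. Combin. 23 (2016), #P4.32; arXiv:1504.01681.

[FV1] S. Fishel and M. Vazirani, *A bijection between dominant Shi regions and core partitions*, European J. Combin. 31 (2010); arXiv:0904.3118.

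[FV2] S. Fishel and M. Vazirani, *A bijection between (bounded) dominant Shi regions and core partitions*, FPSAC 2010, DMTCS Proc. AN, 283–294.

[GMV] E. Gorsky, M. Mazin and M. Vazirani, *Affine permutations and rational slope parking functions*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1403.0303.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[JK] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[PY] P. Przytycki and Y. Yau, *A pair of Garside shadows*, arXiv:2310.06267.

[Sh] J.-Y. Shi, *Sign types corresponding to an affine Weyl group*, J. London Math. Soc. (2) 35 (1987).

[So] E. Sommers, *$B$-stable ideals in the nilradical of a Borel subalgebra*, Canad. Math. Bull. 48 (2005).

[T] M. Thiel, *From Anderson to zeta*, Adv. in Appl. Math. 81 (2016); arXiv:1504.07363.
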